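\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HL}{H_0^1(\Omega)\cap L^{\infty}(\Omega)}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[2]{\medbreak\noindent\textbf{Step #1:} \textit{#2}\medbreak}

\begin{document}

\title[An elementary proof of an a priori bound]{An elementary proof of the a priori bound for an indefinite elliptic problem with critical growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$, $N\geq 2$, be a bounded domain. De Coster, Fern\'andez and Jeanjean used a boundary weak Harnack inequality to bound from above the solutions of
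\[
-\Delta u=(\lambda c_+(x)-c_-(x))u+\mu(x)|\nabla u|^2+h(x),\quad u\in\HL,
\]
when $\mu\geq\mu_1>0$ and $c_-=0$ near the support of $c_+$. We give a short proof of their theorem which needs no Harnack inequality, no Hopf lemma and no local maximum principle. It consists in estimating, from above and from below, the average of $u^+$ on one small ball. The same argument covers Lipschitz domains and unbounded $h^-$, and gives the bound in the form $\sup_\Omega u\leq C/\lambda$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{I}

This note is concerned with upper bounds for the solutions of the Dirichlet problem
\begin{equation}\label{P}\tag{$P_\lambda$}
-\Delta u=c_\lambda(x)u+\mu(x)|\nabla u|^2+h(x),\quad u\in\HL,
\end{equation}
where $c_\lambda=\lambda c_+-c_-$, the functions $c_+$ and $c_-$ are non-negative and $\lambda$ is a real parameter. The equation is understood in the weak sense, with test functions in $\HL$.
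\medbreak

For $c_\lambda\leq-\alpha_0<0$, existence goes back to Boccardo, Murat and Puel \cite{BMP}, and uniqueness holds as soon as $c_\lambda\leq0$, see \cite{ADJT14,ADJT15}. For $c_\lambda\gneqq0$ there can be several solutions, as shown in \cite{JS} when $\mu$ is constant. When $\mu$ is not constant, multiplicity is obtained by degree theory and the main task is to find an a priori bound. Such bounds were proved in \cite{ADJT15,DJ} if $\mu\geq\mu_1>0$ in the whole of $\Omega$, and by Souplet \cite{So}, in dimension $N\leq5$, for certain non-negative $\mu$ which may vanish.
\medbreak

De Coster, Fern\'andez and Jeanjean \cite[Theorem 1.1]{DFJ} obtained a bound in every dimension, allowing $c_\lambda$, $\mu$ and $h$ to change sign. Their proof develops a method of Sirakov \cite{S15}, see also \cite{NS}. It combines a quantitative Hopf lemma, interior and boundary weak Harnack inequalities, and local maximum principles. The boundary weak Harnack inequality, proved by means of barriers, a growth lemma and a covering iteration, takes up a large part of \cite{DFJ}. Sirakov \cite{S20} later gave a general and much shorter form of the method, which takes these estimates as its starting point. The extension to operators in divergence form in \cite{RS} also rests on a boundary weak Harnack inequality.
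\medbreak

Our purpose is to prove the bound of \cite{DFJ} without any of these tools. We assume that
\begin{equation}\label{A}\tag{$A$}
\left\{
\begin{aligned}
&\Omega\subset\R^N,\ N\geq2,\text{ is a bounded domain with Lipschitz boundary},\\
&c_+,\,c_-,\,h\in L^q(\Omega)\text{ with }q>N/2,\quad \mu\in L^\infty(\Omega),\quad c_+\geq0,\quad c_-\geq0,\\
&\text{the support }\Omega_+\text{ of }c_+\text{ has positive measure},\\
&\mu\geq\mu_1>0\text{ and }c_-=0\text{ a.e. in }U:=\{x\in\Omega: d(x,\Omega_+)<\varepsilon\},\text{ for some }\varepsilon>0.
\end{aligned}
\right.
\end{equation}
Here $\Omega_+$ is the complement of the largest open subset of $\R^N$ in which $c_+$, extended by zero, vanishes a.e. It is a compact subset of $\overline\Omega$.

\begin{theorem}\label{main}
Assume \eqref{A} and let $\Lambda>0$. There is a constant $C>0$ such that
\[
\sup_\Omega u\leq\frac{C}{\lambda}
\]
for every $\lambda\in(0,\Lambda]$ and every solution $u$ of \eqref{P}. In particular, if $\Lambda_2>\Lambda_1>0$, the solutions of \eqref{P} with $\lambda\in[\Lambda_1,\Lambda_2]$ are uniformly bounded from above.
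\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[(a)] The last assertion is \cite[Theorem 1.1]{DFJ}, where it is assumed in addition that $\partial\Omega$ is of class $\mathcal C^{1,1}$ and that $h^-\in L^\infty(\Omega)$. The order $1/\lambda$ cannot be improved, see Remark \ref{sharp}.
\item[(b)] The multiplicity result \cite[Theorem 1.2]{DFJ} is deduced from the a priori bound in \cite[Section 5]{DFJ}. It therefore becomes independent of the boundary weak Harnack inequality as well.
\end{itemize}
\end{remark}

The proof runs as follows. Suppose that $M=\max u$ is large. Comparison with one fixed solution gives a point $x_0\in\Omega_+$ at which $u$ equals $M$ up to a bounded error. We consider the average $\av{u^+}{B_r(x_0)}$ of $u^+$ on a ball whose radius $r$ is a negative power of $M$. Since $\mu$ is bounded above, an exponential of $u$ is subharmonic up to a controlled error. This shows that $B_{2r}(x_0)\subset\Omega$ and that the average is at least $\sigma M$, for a fixed $\sigma>0$. Since $\mu\geq\mu_1$ near $\Omega_+$, the average of $|\nabla u^+|$ on interior balls of radius $s$ is at most $C/s$ there, and so the averages of $u^+$ grow at most logarithmically as the radius decreases. Altogether
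\[
\sigma M\leq\av{u^+}{B_r(x_0)}\leq C\Big(\frac1\lambda+\ln M\Big),
\]
which bounds $\lambda M$. Only interior balls occur. They may approach $\partial\Omega$, but this costs no more than $\ln M$, and that is why no boundary Harnack estimate is needed.
\medbreak

Several ingredients are borrowed. The reduction to $\Omega_+$ by comparison with a fixed solution is the idea of \cite[Lemma 4.1]{DFJ}, and we give it a direct proof. The separate use of the upper and lower bounds on $\mu$ is found in \cite{ADJT15,DFJ,S15,S20}. Our gradient estimate is a form of Moser's estimate for the logarithm of a supersolution \cite{Mo}, and carrying such an estimate towards the boundary is a known way to prove global integrability of supersolutions, see \cite{Li,SU}. Working near a maximum, at a scale fixed by its height, is familiar from the blow-up method \cite{GS}. What we add is the observation that the two estimates of a single average displayed above are enough.
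\medbreak

Section \ref{II} contains the reduction to $\Omega_+$. The upper estimate of the averages is proved in Section \ref{III}. The lower estimate and Theorem \ref{main} are proved in Section \ref{IV}.
\bigbreak

\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] We write $v^\pm=\max\{\pm v,0\}$, $\|v\|_p$ for the norm of $L^p(\Omega)$, $B_r(x)$ for the open ball of center $x$ and radius $r$, and $\av{v}{B}=|B|^{-1}\int_Bv$.
\item[2)] From now on \eqref{A} holds and $\Lambda>0$ is fixed. We set
\[
\beta=\max\{1,\|\mu\|_\infty\},\qquad f=\Lambda c_++c_-+|h|\in L^q(\Omega).
\]
\end{enumerate}

\section{Preliminary results}\label{II}

Besides the Sobolev and Poincar\'e inequalities and the basic properties of subharmonic functions, we quote only the following classical fact, which is also used in \cite{DFJ}.

\begin{lemma}[\textbf{H\"older continuity}]\label{holder}
Let $\nu\in L^\infty(\Omega)$ and $g\in L^q(\Omega)$, $q>N/2$. Every solution of
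\[
-\Delta v=\nu(x)|\nabla v|^2+g(x),\quad v\in\HL,
\]
belongs to $\mathcal C^{0,\tau}(\overline\Omega)$ for some $\tau\in(0,1)$ and vanishes on $\partial\Omega$. If $\nu\equiv0$, a solution exists.
\end{lemma}

\begin{proof}
See \cite[Theorem IX-2.2]{LU}, or \cite[Proposition 2.1 and the Appendix]{ADJT14}. For $\nu\equiv0$, use the Lax--Milgram theorem and \cite[Theorems 8.16 and 8.29]{GT}.
\end{proof}

For the solutions of \eqref{P} we retain only that they are continuous on $\overline\Omega$, with no estimate. The H\"older exponent will be used for one fixed solution of Poisson's equation.
\medbreak

Since $q>N/2$, the H\"older and Sobolev inequalities give $S=S(\Omega,q)$ such that
\begin{equation}\label{form}
\int_\Omega|g|\,\psi^2\leq S\|g\|_q\|\nabla\psi\|_2^2,\qquad\forall\ g\in L^q(\Omega),\ \psi\in H_0^1(\Omega).
\end{equation}

The next lemma plays the role of \cite[Lemma 4.1]{DFJ}. Its Step 2 is the truncation argument of \cite[Theorem 8.1]{GT} and \cite[Lemma 2.2]{ADJT14}. Its Step 1, a small oscillation argument in the spirit of \cite{LU}, replaces the $W^{1,N}_{loc}$ regularity theory used in \cite{ADJT14}.

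\begin{lemma}[\textbf{Comparison}]\label{comp}
Let $u$ and $\tilde u$ solve \eqref{P} and $(P_{\tilde\lambda})$ respectively. If $m:=\max_{\overline\Omega}(u-\tilde u)$ is positive, then this maximum is attained at some point of $\Omega_+$.
\end{lemma}

\begin{proof}
There are two steps.

\step{1}{For every $\delta>0$ there is $C>0$, depending on $u$, $\lambda$ and $\delta$, such that
\[
\|\psi\nabla u\|_2\leq\delta\|\nabla\psi\|_2+C\|\psi\|_2,\qquad\forall\ \psi\in\HL.
\]}

Let $g=c_\lambda u+h$ and $0<\eta\leq1/(4\beta)$. As $u$ is continuous, there is $\phi\in\mathcal C^\infty(\R^N)$ with $|u-\phi|\leq\eta$ in $\overline\Omega$. Testing \eqref{P} with $(u-\phi)\psi^2$, and using $ab\leq a^2/4+b^2$ and \eqref{form}, we find
\begin{align*}
\|\psi\nabla u\|_2^2
&=\int_\Omega\psi^2\,\nabla u\cdot\nabla\phi-2\int_\Omega(u-\phi)\psi\,\nabla u\cdot\nabla\psi+\int_\Omega\big(\mu|\nabla u|^2+g\big)(u-\phi)\psi^2\\
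&\leq\frac34\|\psi\nabla u\|_2^2+\|\nabla\phi\|_\infty^2\|\psi\|_2^2+\big(4\eta^2+\eta S\|g\|_q\big)\|\nabla\psi\|_2^2.
\end{align*}
It suffices to take $\eta$ small.

\step{2}{Conclusion.}

Let $z=u-\tilde u$ and suppose that $z<m$ on the compact set $\Omega_+$. For all $k\in(0,m)$ close to $m$, the function $\psi=(z-k)^+\in\HL$ satisfies $\psi\not\equiv0$, $c_+\psi=0$ and $c_-z\psi\geq0$. Testing the difference of the two equations with $\psi$ gives
\[
\|\nabla\psi\|_2^2\leq\int_\Omega\mu\,\psi\,(\nabla u+\nabla\tilde u)\cdot\nabla\psi
\leq\beta\big(\|\psi\nabla u\|_2+\|\psi\nabla\tilde u\|_2\big)\|\nabla\psi\|_2.
\]
Step 1, applied to $u$ and $\tilde u$ with $\delta=1/(4\beta)$, yields $\|\nabla\psi\|_2\leq C\|\psi\|_2$ with $C$ independent of $k$. Since $\nabla z=0$ a.e. on $\{z=m\}$, the gradient of $\psi$ vanishes a.e. outside $E_k=\{k<z<m\}$. By the Sobolev and H\"older inequalities,
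\[
0<\|\nabla\psi\|_2\leq C\|\psi\|_2\leq C'\|\nabla\psi\|_{\frac{2N}{N+2}}\leq C'|E_k|^{1/N}\|\nabla\psi\|_2.
\]
This is impossible, because $|E_k|\to0$ as $k\uparrow m$.
\end{proof}

\section{Logarithmic estimate of the averages}\label{III}

The following estimate takes the place of the Harnack inequalities.

\begin{theorem}[\textbf{Logarithmic estimate}]\label{log}
Let $\overline x\in\Omega_+$. There are an open neighborhood $O\subset\R^N$ of $\overline x$ and $C>0$ such that, for every $\lambda\in(0,\Lambda]$ and every solution $u$ of \eqref{P},
\[
\av{u^+}{B_r(x)}\leq C\Big(\frac1\lambda+|\ln r|\Big)\qquad\text{whenever }B_{2r}(x)\subset O\cap\Omega.
\]
\end{theorem}

The equation enters its proof only through the next lemma.

\begin{lemma}\label{energy}
There is $L>0$ such that, for every $\lambda\in(0,\Lambda]$ and every solution $u$ of \eqref{P},
\[
\av{|\nabla u^+|^2+\lambda c_+u^+}{B_r(x)}\leq\frac{L^2}{r^2}\qquad\text{whenever }B_{2r}(x)\subset U.
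\]
In particular, $\av{|\nabla u^+|}{B_r(x)}\leq L/r$ for these balls.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\min\{1,(2-|y-x|/r)^+\}$ and $\theta=e^{-\mu_1u^-/2}$. Then
\[
0<\theta\leq1,\qquad\theta=1\text{ on }\{u\geq0\},\qquad\theta u^-\leq\frac2{\mu_1},\qquad\nabla u\cdot\nabla\theta\leq\frac{\mu_1}2\,\theta|\nabla u|^2.
\]
We test \eqref{P} with $\theta\varphi^2$. As $\mu\geq\mu_1$ and $c_-=0$ in $U$, we get
\[
\int_\Omega\nabla u\cdot\nabla(\theta\varphi^2)\geq\mu_1\int_\Omega\theta|\nabla u|^2\varphi^2+\lambda\int_\Omega c_+u^+\varphi^2-\Big(1+\frac2{\mu_1}\Big)\int_\Omega f\varphi^2,
\]
while Young's inequality gives
\[
\int_\Omega\nabla u\cdot\nabla(\theta\varphi^2)\leq\frac{3\mu_1}4\int_\Omega\theta|\nabla u|^2\varphi^2+\frac4{\mu_1}\|\nabla\varphi\|_2^2.
\]
Since $\theta|\nabla u|^2\geq|\nabla u^+|^2$, these inequalities and \eqref{form} imply
\[
\int_\Omega\Big(\frac{\mu_1}4|\nabla u^+|^2+\lambda c_+u^+\Big)\varphi^2\leq\Big[\frac4{\mu_1}+\Big(1+\frac2{\mu_1}\Big)S\|f\|_q\Big]\|\nabla\varphi\|_2^2.
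\]
Finally, $\varphi=1$ in $B_r(x)$ and $\|\nabla\varphi\|_2^2\leq2^Nr^{-2}|B_r(x)|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{log}}]
We write $v=u^+$. The constants below do not depend on $\lambda$, $u$, $x$ or $r$. The first step recalls that a Lipschitz domain is locally star-shaped with respect to a ball.

\step{1}{There are an open neighborhood $O$ of $\overline x$, with $G:=O\cap\Omega\subset U$, and a ball $B_{2\rho}(y)$, such that every segment joining a point of $G$ to a point of $B_{2\rho}(y)$ lies in $G$.}

If $\overline x\in\Omega$, take for $O=B_{2\rho}(y)$ a small ball centered at $\overline x$. If $\overline x\in\partial\Omega$, choose orthonormal coordinates $(x',x_N)$ with origin $\overline x$ in which $\Omega$ is locally given by $x_N>\Gamma(x')$, where $\Gamma(0)=0$ and $\Gamma$ is $\ell$-Lipschitz, $\ell>0$. Let $O=\{|x'|<\delta,\ |x_N|<4\ell\delta\}$, with $\delta$ so small that this description is valid in $O$ and $O\subset B_\varepsilon(\overline x)$. Take any ball $B_{2\rho}(y)\subset O\cap\{x_N>3\ell\delta\}$. For $a\in G$, $b\in B_{2\rho}(y)$ and $t\in[0,1]$, the point $p=(1-t)a+tb$ lies in $O$. It lies in $G$ because
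\[
\Gamma(p')\leq\Gamma(a')+2t\ell\delta\leq(1-t)\Gamma(a')+3t\ell\delta<p_N.
\]

\step{2}{If $B_{2r}(x)\subset G$, then $\big|\av{v}{B_r(x)}-\av{v}{B_\rho(y)}\big|\leq C(1+|\ln r|)$.}

We slide one ball onto the other. For $t\in[0,1]$, let $x_t=(1-t)x+ty$ and $r_t=(1-t)r+t\rho$. By Step 1,
\[
B_{2r_t}(x_t)=(1-t)B_{2r}(x)+tB_{2\rho}(y)\subset G.
\]
For $|\xi|<1$, the path $t\mapsto x_t+r_t\xi$ joins two points of $G$ along a segment, with constant speed at most $\diam G$. Integrating $\nabla v$ along this path and averaging over $\xi$, we obtain
\[
\big|\av{v}{B_r(x)}-\av{v}{B_\rho(y)}\big|\leq\diam G\int_0^1\av{|\nabla v|}{B_{r_t}(x_t)}\,dt.
\]
This computation is valid for smooth functions, and the inequality extends to $H_0^1(\Omega)$ by density. By Lemma \ref{energy}, the last integral is at most $L\int_0^1dt/r_t$. If $r\geq\rho/2$, then $\int_0^1dt/r_t\leq2/\rho$. Otherwise
\[
\int_0^1\frac{dt}{r_t}=\frac{\ln(\rho/r)}{\rho-r}\leq\frac2\rho\ln\frac\rho r.
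\]

\step{3}{Conclusion.}

Since $\overline x\in\Omega_+$, the function $\overline c=\min\{c_+,1\}$ does not vanish a.e. in $G$. Hence we can fix a ball $B=B_s(a)$ with $B_{2s}(a)\subset G$ and $\int_B\overline c>0$. By the Poincar\'e inequality and Lemma \ref{energy},
\[
\av{v}{B}\int_B\overline c\ \leq\int_Bc_+v+\int_B\big|v-\av{v}{B}\big|\leq\int_Bc_+v+C\int_B|\nabla v|\leq C\Big(\frac1\lambda+1\Big).
\]
Step 2, applied to $B_r(x)$ and to $B$, gives $\av{v}{B_r(x)}\leq\av{v}{B}+C(1+|\ln r|)$. As $1\leq\Lambda/\lambda$, the theorem is proved.
\end{proof}

\section{A priori bound}\label{IV}

It remains to see that a peak of height $M$ has a width, and a distance to the boundary, at least equal to a negative power of $M$. No sign condition on $\mu$ is used here.

\begin{lemma}\label{peak}
Let $K\geq0$. There are $\sigma,\kappa,\tau>0$ with the following property. Let $u$ solve \eqref{P} with $\lambda\in(0,\Lambda]$, and suppose that $M:=\max_{\overline\Omega}u\geq K+1$ and that $u(x_0)\geq M-K$ at some $x_0\in\overline\Omega$. Then, for $r=\kappa M^{-1/\tau}$,
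\[
B_{2r}(x_0)\subset\Omega\qquad\text{and}\qquad\av{u^+}{B_r(x_0)}\geq\sigma M.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in H_0^1(\Omega)$ solve $-\Delta\zeta=\beta f$. By Lemma \ref{holder}, $\zeta=0$ on $\partial\Omega$ and there are $H,\tau>0$ such that $|\zeta(x)-\zeta(y)|\leq H|x-y|^\tau$ in $\overline\Omega$. We take $\sigma=\frac14e^{-\beta K}$ and $\kappa=\frac12(\sigma/H)^{1/\tau}$, so that
\begin{equation}\label{radius}
MH(2r)^\tau=\sigma.
\end{equation}
Consider $w=e^{-\beta M}(e^{\beta u}-1)$. We have
\begin{equation}\label{w}
w\leq\frac{u^+}{M}\quad\text{in }\Omega\qquad\text{and}\qquad w(x_0)\geq e^{-\beta K}-e^{-\beta(K+1)}\geq2\sigma.
\end{equation}
The first inequality is clear where $u\leq0$. Elsewhere it follows from the convexity bound $e^{\beta s}-1\leq\frac sM(e^{\beta M}-1)$ for $0\leq s\leq M$.

\step{1}{The function $w-M\zeta$ is subharmonic in $\Omega$.}

Testing \eqref{P} with $\beta e^{\beta(u-M)}\varphi$, where $\varphi\in\mathcal C_c^\infty(\Omega)$, we get in the sense of distributions
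\[
-\Delta w=\beta e^{\beta(u-M)}\big[(\mu-\beta)|\nabla u|^2+c_\lambda u+h\big]\leq\beta e^{\beta(u-M)}\max\{1,|u|\}\,f\leq M\beta f.
\]
The last inequality is immediate where $|u|\leq M$. Where $u<-M$, it follows from $|u|e^{-\beta|u|}\leq1$.

\step{2}{Conclusion.}

The function $w-M\zeta$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. By the maximum principle,
\[
2\sigma\leq w(x_0)\leq M\zeta(x_0)\leq MH\,d(x_0,\partial\Omega)^\tau.
\]
In view of \eqref{radius}, this gives $d(x_0,\partial\Omega)>2r$. The mean value inequality on $B_r(x_0)$, together with \eqref{radius} and \eqref{w}, now yields
\[
2\sigma\leq w(x_0)\leq\av{w}{B_r(x_0)}+M\av{\zeta(x_0)-\zeta}{B_r(x_0)}\leq\frac1M\av{u^+}{B_r(x_0)}+\sigma.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If the estimate fails, there are $\lambda_n\in(0,\Lambda]$ and solutions $u_n$ of $(P_{\lambda_n})$ whose maxima $M_n$ satisfy $\lambda_nM_n\to\infty$. In particular $M_n\to\infty$. Let $K=2\|u_1\|_\infty$. For $n$ large we have $\max(u_n-u_1)\geq M_n-K/2>0$. By Lemma \ref{comp} this maximum is attained at some $x_n\in\Omega_+$, and then
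\[
u_n(x_n)\geq M_n-K.
\]
Along a subsequence, $x_n\to\overline x\in\Omega_+$. Let $O$ be the neighborhood of $\overline x$ given by Theorem \ref{log}, and let $r_n=\kappa M_n^{-1/\tau}$ be the radius given by Lemma \ref{peak}. Since $r_n\to0$, we have $B_{2r_n}(x_n)\subset O\cap\Omega$ for $n$ large. The two results then give
\[
\sigma\leq\frac{\av{u_n^+}{B_{r_n}(x_n)}}{M_n}\leq C\Big(\frac1{\lambda_nM_n}+\frac{|\ln\kappa|+\tau^{-1}\ln M_n}{M_n}\Big)\longrightarrow0,
\]
a contradiction. For the last assertion of the theorem, take $\Lambda=\Lambda_2$ and note that $C/\lambda\leq C/\Lambda_1$.
\end{proof}

\begin{remark}\label{sharp}
The order $1/\lambda$ is attained. Let $\Omega$ be smooth, with first Dirichlet eigenvalue $\gamma_1$, and take $c_+\equiv\mu\equiv1$, $c_-\equiv0$ and $h\equiv\gamma_1/2$. In terms of $w=e^u-1$, the equation reads $-\Delta w=(\lambda u+\gamma_1/2)(1+w)$. Thus $(P_0)$ has a positive solution, and the continuum constructed in \cite[Theorem 1.2 and Section 5]{DFJ} contains non-negative solutions $u_n$ with $\lambda_n\to0^+$ and $\sup_\Omega u_n\to\infty$. If $\lambda\sup_\Omega u\leq\gamma_1/4$, then $-\Delta w\leq\frac34\gamma_1(1+w)$, and the maximum principle bounds $w$ independently of $\lambda$. Hence $\sup_\Omega u_n>\gamma_1/(4\lambda_n)$ for $n$ large.
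\end{remark}

\begin{thebibliography}{99}

\bibitem{ADJT14} D. Arcoya, C. De Coster, L. Jeanjean and K. Tanaka, Remarks on the uniqueness for quasilinear elliptic equations with quadratic growth conditions, \emph{J. Math. Anal. Appl.} 420 (2014), 772--780.

\bibitem{ADJT15} D. Arcoya, C. De Coster, L. Jeanjean and K. Tanaka, Continuum of solutions for an elliptic problem with critical growth in the gradient, \emph{J. Funct. Anal.} 268 (2015), 2298--2335.

\bibitem{BMP} L. Boccardo, F. Murat and J.-P. Puel, $L^\infty$ estimate for some nonlinear elliptic partial differential equations and application to an existence result, \emph{SIAM J. Math. Anal.} 23 (1992), 326--333.

\bibitem{DFJ} C. De Coster, A. J. Fern\'andez and L. Jeanjean, A priori bounds and multiplicity of solutions for an indefinite elliptic problem with critical growth in the gradient, \emph{J. Math. Pures Appl.} 132 (2019), 308--333; arXiv:1803.02658.

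\bibitem{DJ} C. De Coster and L. Jeanjean, Multiplicity results in the non-coercive case for an elliptic problem with critical growth in the gradient, \emph{J. Differential Equations} 262 (2017), 5231--5270.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{JS} L. Jeanjean and B. Sirakov, Existence and multiplicity for elliptic problems with quadratic growth in the gradient, \emph{Comm. Partial Differential Equations} 38 (2013), 244--264.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{Li} P. Lindqvist, Global integrability and degenerate quasilinear elliptic equations, \emph{J. Anal. Math.} 61 (1993), 283--292.

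\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{NS} G. Nornberg and B. Sirakov, A priori bounds and multiplicity for fully nonlinear equations with quadratic growth in the gradient, \emph{J. Funct. Anal.} 276 (2019), 1806--1852.

\bibitem{RS} F. Rend\'on and M. Soares, Multiplicity and bifurcation results for a class of quasilinear elliptic problems with quadratic growth on the gradient, arXiv:2207.10831.

\bibitem{S15} B. Sirakov, Uniform bounds via regularity estimates for elliptic PDE with critical growth in the gradient, arXiv:1509.04495.

\bibitem{S20} B. Sirakov, A new method of proving a priori bounds for superlinear elliptic PDE, \emph{J. Math. Pures Appl.} 141 (2020), 184--194; arXiv:1904.03245.

\bibitem{So} Ph. Souplet, A priori estimates and bifurcation of solutions for an elliptic equation with semidefinite critical growth in the gradient, \emph{Nonlinear Anal.} 121 (2015), 412--423.

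\bibitem{SU} D. A. Stegenga and D. C. Ullrich, Superharmonic functions in H\"older domains, \emph{Rocky Mountain J. Math.} 25 (1995), 1539--1556.

\end{thebibliography}

\end{document}
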